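\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\caly}{\mathcal{Y}}
\newcommand{\calz}{\mathcal{Z}}
\newcommand{\za}{\alpha}
\newcommand{\zg}{\gamma}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\begin{document}

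\title[Self-orthogonal modules over a string algebra]{Self-orthogonal modules over a string algebra and applications to tilting theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a string algebra with $n$ simple modules. We realize a self-orthogonal $A$-module on a train track and bound its rank by an Euler characteristic. It follows that the rank is at most $n$, so Happel's boundedness conjecture holds for all string algebras. Furthermore, the rank equals $n$ if and only if the module is Wakamatsu tilting. This proves Enomoto's conjecture for string algebras, and shows that a pre-tilting module of rank $n$ is tilting. These statements fail for general algebras, and were known for representation-finite algebras and for gentle algebras.

Finally, we disprove Happel's conjectured bound $2n$ for the number of complements, using monomial algebras of finite global dimension.
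\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let $A$ be a finite-dimensional algebra with $n$ simple modules. The \emph{rank} $|T|$ of a module $T$ is the number of its non-isomorphic indecomposable summands. The module $T$ is \emph{self-orthogonal} if $\Ext^i(T,T)=0$ for all $i>0$, and \emph{pre-tilting} if moreover $\pd T<\infty$. A self-orthogonal module is \emph{Wakamatsu tilting} if there is an exact sequence
\[0\to A\to T^0\to T^1\to\cdots\]
with $T^j\in\add T$ whose images $Y$ all satisfy $\Ext^{>0}(Y,T)=0$. It is \emph{tilting} if it is pre-tilting and the sequence can be chosen finite. Tilting modules have rank $n$, and the following three statements would make the rank a complete test.

\begin{enumerate}[\rm(I)]
\item (Boundedness conjecture \cite{H95}) A self-orthogonal module has rank at most $n$.
\item (Rank question \cite{RS89}) A pre-tilting module of rank $n$ is tilting.
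\item (Enomoto's conjecture \cite{E23}) A self-orthogonal module is Wakamatsu tilting if and only if it has rank $n$, and it is then maximal self-orthogonal.
\end{enumerate}

Bongartz settled the case $\pd T\leqslant 1$ \cite{B81}. For representation-finite algebras the statements are due to Rickard and Schofield \cite{RS89} and to Enomoto \cite{E23}. For gentle algebras they follow from the surface models \cite{APS23,C24}, since self-orthogonal modules over these algebras have finite projective dimension \cite{M23}. In general all three are now known to be false. Chang and Tang \cite{CT26} gave a counterexample to (II) and (III), and the counterexample to Tachikawa's second conjecture in \cite{O26} contradicts (I). So the problem is to find the algebras for which they hold. We solve it for string algebras, which may be representation-infinite, non-Gorenstein and derived wild.

The proofs in \cite{B81,RS89,E23} complete $T$ to a (Wakamatsu) tilting module. This is already impossible for some gentle algebras \cite{RS89,C24}. We start instead from the idea of Chang \cite{C25}, who describes a rigid module over a gentle algebra by local conditions on a system of arcs, cuts the surface into polygons, and reads off the rank from an Euler characteristic. String algebras also have surface models \cite{BC24}, but two things go wrong. The arcs of a self-orthogonal module may cross, so they do not dissect the surface. Moreover, higher extensions are no longer located at common endpoints.

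To deal with this, we cut the arcs into \emph{chords} and merge the cut points into \emph{switches}. The result is a graph with $e$ chords and $s$ switches, a train track in the spirit of \cite{PH92}. The vanishing of $\Ext^1$ gives $|T|\leqslant e-s$. The vanishing of all extension groups gives a linear independence statement in each polygon, which replaces planarity. When these are added up, the contributions of the corners cancel, and we obtain $e-s\leqslant n$.

\begin{theorem}[Theorem \ref{thm:bound}]
A self-orthogonal module over a string algebra with $n$ simple modules has rank at most $n$.
\end{theorem}

The estimate also applies to the infinite strings which appear when one tries to complete $T$. An analysis of the case of equality excludes these strings and leads to our second theorem.

\begin{theorem}[Theorem \ref{thm:rank}, Corollary \ref{cor:tilting}]
A self-orthogonal module over a string algebra with $n$ simple modules is Wakamatsu tilting if and only if it has rank $n$. In particular, a pre-tilting module of rank $n$ is tilting.
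\end{theorem}

Thus (I), (II) and (III) hold for all string algebras, and so does the self-orthogonal faithful conjecture of \cite{CLZZ25}. We do not decide whether a pre-tilting module of rank $n-1$ over a string algebra always has a complement, as it does over a gentle algebra \cite{C24}.

Happel also conjectured that if a pre-tilting module of rank $n-1$ has finitely many complements, then it has at most $2n-1$. An example of Mantese \cite{M05} changed the conjectured bound to $2n$, and Chang \cite{C24} proved this bound for gentle algebras. A short independent argument shows that it does not extend to monomial algebras.

\begin{theorem}[Theorem \ref{thm:compl}]
For each $n\geqslant 8$ there is a quadratic monomial algebra of finite global dimension with $n$ simple modules, and a projective module of rank $n-1$ whose number of complements is finite and larger than $2n$.
\end{theorem}

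\section{Preliminaries}

We work over an algebraically closed field $k$, use right modules, and compose arrows from left to right. Modules are finite-dimensional, except that string modules may be infinite. Until Subsection \ref{sub:compl}, $A$ is a string algebra with $n$ simple modules and Loewy length $\ell$, and $T$ is a basic self-orthogonal $A$-module.

\subsection{String algebras and polygons}

Recall that $A=kQ/I$ is a \emph{string algebra} if $I$ is an admissible ideal generated by paths, at most two arrows start and at most two arrows end at each vertex, and for each arrow $\za$ there is at most one arrow $\beta$ with $\za\beta\neq0$ and at most one with $\beta\za\neq0$.

Give each vertex two \emph{slots}. Attach the ends of the arrows to slots so that each slot has at most one incoming and one outgoing arrow, and so that $\za$ ends at the slot where $\beta$ starts whenever $\za\beta\neq0$. The arrows define a partial injection on the $2n$ slots, which we extend to a permutation. For each cycle of this permutation take a copy of $\mathbb R$, called a \emph{line}. Its integers are the \emph{corners}, and $[x,x+1]$ is the \emph{side} $x$. We label the sides periodically by the slots of the cycle. All constructions below are periodic, and points and intervals are counted modulo the periods.

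For a corner $x$, let $v(x)$ be the vertex of the side $x$, and let $x^*$ be a corner whose side carries the other slot of $v(x)$. Let $\za_x:v(x)\to v(x+1)$ be the arrow leaving the slot of $x$, with $\za_x=0$ if there is none. Put
\[p(x,y)=\za_x\za_{x+1}\cdots\za_{y-1},\qquad f(x)=\min\{y>x\mid p(x,y)=0\},\]
where $p(x,x)$ is the trivial path. Every non-zero path has the form $p(x,y)$. For real $t$ put $f(t)=f(\fl t)$. Then $f$ is non-decreasing and $t<f(t)\leqslant t+\ell$.

Geometrically, each line modulo its period bounds a once-punctured polygon. Identifying $x+t$ with $x^*+1-t$ for $0\leqslant t\leqslant1$ glues the polygons into a surface. Note that the corner $x$ is glued to the corner $x^*+1$.

\subsection{String modules}

A \emph{string module} is the module with the usual basis attached to a finite or infinite string. Its basis vectors will be called its \emph{elements}. String modules are indecomposable \cite{CB18}. Each finite-dimensional indecomposable module is a string module or a band module, and band modules have self-extensions \cite{BR87}. So $T$ is a sum of finite string modules.

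An element $m$ at the vertex $v(x)$ cuts its string into two \emph{half-words} $m^x$ and $m^{x^*}$, read away from $m$. Here $m^x$ is empty or starts with $\za_x$ or $\za_{x^*-1}^{-1}$. Conversely, two half-words in the directions $x$ and $x^*$ form a string, unless one starts with an arrow, the other starts with an inverse arrow, and the resulting path through the base point is zero.

An element is a \emph{top} if neither half-word starts with an inverse arrow. It is a \emph{peak} if both start with arrows, and a \emph{deep} if both start with inverse arrows. Peaks and deeps are called \emph{turns}. The turns cut a string into paths, called its \emph{pieces}. A simple module has one trivial piece.

As in \cite{BR87}, we order the half-words in a given direction lexicographically, by the rule
\[\text{arrow}<\text{end of the word}<\text{inverse arrow}.\]
This is a total order. Let $u\in N$ and $m\in M$ be elements at $v(x)$. We write $u\leqslant m$ if $u^x\leqslant m^x$ and $u^{x^*}\leqslant m^{x^*}$. In this case there is a \emph{graph map} $N\to M$ sending $u$ to $m$. It identifies the largest common substrings around $u$ and $m$, and kills all other elements. The graph maps form a basis of the space of homomorphisms between two finite string modules \cite{CB89}.

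\subsection{Crossings and syzygies}

\begin{definition}
Let $M$ and $N$ be string modules. A \emph{crossing from $M$ to $N$} is a pair of elements $m\in M$, $u\in N$ of one of the following kinds.
\begin{enumerate}[\rm(1)]
\item For some corner $y$, the half-words $m^{y-1}$ and $u^{y^*}$ are empty, and joining $m$ to $u$ by the arrow $\za_{y-1}$ gives a string. Let $E$ be its module.
\item For some corner $x$ we have $u^x<m^x$ and $u^{x^*}<m^{x^*}$, and both $(u^x,m^{x^*})$ and $(m^x,u^{x^*})$ are strings. Let $E$ be the sum of their modules.
\end{enumerate}
\end{definition}

In both cases the graph maps give, with one sign in case (2), an exact sequence
\begin{equation}\label{eq:ext}
0\to N\to E\to M\to0,
\end{equation}
as one sees on the bases. These are the arrow and overlap extensions of \cite{S99}. We will not need to know that they span $\Ext^1(M,N)$.

Let $m$ be a deep at $v(x)$, at which the pieces $p(y,x)$ and $p(y',x^*)$ end. Denote by $K_m$ the string module generated by a top with half-words $p(x,f(y)-1)$ and $p(x^*,f(y')-1)$. The next lemma is well known, compare \cite{HS05}.

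\begin{lemma}\label{lem:syz}
The syzygy $\Omega M$ of a string module $M$ is the direct sum of the following local modules:
\begin{enumerate}[\rm(1)]
\item $K_m$, for each deep $m$ of $M$;
\item the uniserial module with string $p(y,f(x)-1)$, for each top $m$ and each of its half-words of the form $m^x=p(x,y-1)$ with $y<f(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The projective cover has one summand for each top. Its kernel is generated by the difference of the two pieces ending at each deep, and by the paths $p(x,y)$ in (2). These generate the listed modules, and different generators involve disjoint sets of paths.
\end{proof}

\subsection{Extremal strings}

Let $\calc$ be the class of string modules $M$, finite or infinite, with $\Ext^{>0}(M,T)=0$. If $M\in\calc$, then the summands in Lemma \ref{lem:syz} belong to $\calc$. We call $N\in\calc$ \emph{extremal} if there is no crossing from a module in $\calc$ to $N$. Extremal modules take the place of the minimal covers used in \cite{RS89,E23}.

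\begin{lemma}\label{lem:extremal}
\begin{enumerate}[\rm(1)]
\item The indecomposable summands of $T$ are extremal.
\item For each element $m$ of a module in $\calc$, there is an element $w$ of an extremal module with $m\leqslant w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $N$ is a summand of $T$ and $M\in\calc$, then \eqref{eq:ext} splits. Since $\End(N)$ is local and string modules are indecomposable, some component of $N\to E$ is bijective. This is impossible, because each component strictly increases a half-word of $u$.

(2) Regard the elements at a fixed vertex of the modules in $\calc$ as pairs of half-words. A chain of such pairs converges letter by letter to a pair which is an upper bound, and which forms a string $W$. Choose an increasing sequence in the chain with this limit. Then $W$ is the direct limit of the corresponding modules along the graph maps. As $T$ is finite-dimensional, $\Ext^i(-,T)$ takes direct limits to inverse limits, so $W\in\calc$. By Zorn's lemma, $m$ lies below a maximal element $w$ of some $W\in\calc$.

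Suppose that $(m',u)$ is a crossing from $M'\in\calc$ to $W$. Then the summands of $E$ in \eqref{eq:ext} lie in $\calc$. One of them arises from $W$ by replacing a half-word of $u$ which does not lead to $w$ by a larger one. This increases one half-word of $w$ and preserves the other, contradicting maximality.
\end{proof}

\section{Self-orthogonal modules as train tracks}

In this section $\caln$ is a finite set of pairwise non-isomorphic extremal modules. Unless stated otherwise, turns and pieces are those of the modules in $\caln$.

\subsection{Switches and chords}

For a peak $u$ at $v(x)$, let $r_x(u)$ be the length of the piece which leaves $u$ by $\za_x$. For a deep $m$ at which the piece $p(y,x)$ ends, put $r_x(m)=f(y)-x-\frac12$.

\begin{lemma}\label{lem:peakdeep}
If $u$ is a peak and $m$ is a deep at $v(x)$, then $r_x(u)-r_x(m)$ and $r_{x^*}(u)-r_{x^*}(m)$ have opposite signs.
\end{lemma}
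\begin{proof}
Neither number is an integer. If both are negative, then $(u^x,m^{x^*})$ and $(m^x,u^{x^*})$ are strings, so $(m,u)$ is a crossing. If both are positive, then both half-words of $u$ are smaller than those of the top of $K_m$. This gives a crossing from $K_m\in\calc$. Each case contradicts extremality.
\end{proof}

Call $r_x-r_{x^*}$ the \emph{slope} of a turn at $v(x)$. It takes finitely many values, and by the lemma a peak and a deep never have the same slope. List the turns at $v(x)$ by decreasing slope. A \emph{switch} is a maximal run of peaks or of deeps in this list. We represent the switches, in this order, by \emph{switch points} inside the side $x$. The gluing carries them to the side $x^*$, where they appear in the order prescribed by $x^*$. So each switch has two switch points. By Lemma \ref{lem:peakdeep}, if the piece $p(y,x)$ ends at a deep $m$, then
\begin{equation}\label{eq:before}
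\text{a peak $u$ lies before $m$ on the side $x$}\iff x+r_x(u)\geqslant f(y).
\end{equation}

\begin{definition}
The \emph{chord} of a piece $p(x,y)$ is the following interval $[a,b)$. If the piece starts at a peak, then $a$ is its switch point on the side $x$, and otherwise $a=x$. If the piece ends at a deep, then $b$ is its switch point on the side $y$, and otherwise $b=y+1$. For a simple module we choose one of its two sides as its chord.

For $\calt\subseteq\caln$, let $e(\calt)$ and $s(\calt)$ be the numbers of distinct chords and switches which are used by the modules in $\calt$.
\end{definition}

Each chord satisfies $a<b\leqslant f(a)$. The switches and chords form a finite graph, the \emph{train track} of $\caln$, and a finite string is a path in it from a corner to a corner.

\begin{example}
Let $Q$ be $1\to2\to3\to4$, with the path of length three equal to zero. The projective modules at $1$ and $2$ have the chords $[1,4)$ and $[2,5)$. These cross in the polygon, although the modules have no extensions. So the train track need not be embedded in the surface.
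\end{example}

\subsection{The Euler characteristic of the train track}

Let $u$ and $m$ be two peaks, or two deeps, at $v(x)$. Exchanging their half-words always gives strings. As there are no crossings, the relation
\[u\preceq m\iff u^x\leqslant m^x\text{ and }u^{x^*}\geqslant m^{x^*}\]
is a total preorder. Replacing $x$ by $x^*$ reverses it, so it makes sense to say that a turn lies \emph{between} two others. Two distinct turns are tied only if they have the same half-words, and this cannot happen if one of them belongs to a finite string. The slope is monotone with respect to $\preceq$, so each switch is convex.

\begin{lemma}\label{lem:convex}
If two turns of a switch leave it by the same chord, then so does every turn between them. If this chord leads to another switch, then following it preserves betweenness.
\end{lemma}
\begin{proof}
The half-words of the two turns begin with the same piece, followed by the same letter or by the end of the word. So does any half-word between them. Passing to the next turn removes a common prefix from the half-words in one direction and adds a common prefix in the other. This preserves betweenness. Since switches are convex, all three pieces lead to the same switch or corner.
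\end{proof}

\begin{proposition}\label{prop:lower}
Let $\calt\subseteq\caln$ consist of finite string modules. Then
\[|\calt|\leqslant e(\calt)-s(\calt).\]
If equality holds, then every infinite string module in $\caln$ uses a chord which is not used by $\calt$.
\end{proposition}
\begin{proof}
A \emph{gap} is a pair of consecutive turns of $\calt$ in one switch. A \emph{lane} is a pair of consecutive pieces of $\calt$ with the same chord. A chord between two corners carries only one piece, so it has no lanes. Suppose that $\calt$ has $S$ turns, $G$ gaps and $R$ lanes. It has $S+|\calt|$ pieces, so $s(\calt)=S-G$ and $e(\calt)=S+|\calt|-R$. Hence
\[e(\calt)-s(\calt)=|\calt|+G-R.\]

By Lemma \ref{lem:convex}, each end of a lane is a gap or a corner. A gap meets at most one lane in each of its two directions. So the gaps and lanes form maximal chains, which we call \emph{strips}, along which two strings of $\calt$ run side by side. A strip is not closed, since the strings are finite. It does not end at corners in both directions, since the two turns of a gap are not tied. Thus a strip contributes $0$ to $G-R$ if it ends at a corner, and $1$ otherwise. This proves the inequality.

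Assume equality, so that every strip ends at a corner. Suppose that an infinite $W\in\caln$ uses only chords of $\calt$. If a turn of $W$ lies in a gap, then $W$ follows the whole strip by Lemma \ref{lem:convex}, and so $W$ ends within $G$ pieces of this turn. Walk along $W$ in an infinite direction. From some point on, each turn $u$ therefore lies before or after all the turns of $\calt$ in its switch.

Let $m$ be the turn of $\calt$ nearest to such a turn $u$. The chord by which $W$ continues is used by $\calt$, so it is used by $m$, by Lemma \ref{lem:convex}. Let $u'$ and $m'$ be the next turns. A turn of $\calt$ strictly between $u'$ and $m'$ would lead back to one strictly between $u$ and $m$. So $m'$ is the turn of $\calt$ nearest to $u'$. Repeating this, the string of $m$ accompanies $W$ forever, which is absurd.
\end{proof}

\subsection{Extensions inside a polygon}

To bound $e(\caln)-s(\caln)$, we add some short intervals to the chords.

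\begin{definition}
A corner $x$ is \emph{active} if some module in $\calc$ has a top $m$ at $v(x)$ with $m^{x^*}$ empty. An active corner $x$ is \emph{mixed} if some chord ends at $x^*+1$, and \emph{pure} otherwise.

A \emph{segment} is an interval $[a,b)$, where $a$ and $b$ are consecutive in the set of all corners and switch points. Let $Z_x$ be the segment which ends at $x^*+1$. The \emph{auxiliary segments} are the following.
\begin{enumerate}
\item[(A1)] Each segment from a switch of peaks to a switch of deeps.
\item[(A2)] For each mixed corner $x$ such that $v(x)$ has a switch: the segment starting at $x$ if it ends at a switch of deeps, and $Z_x$ otherwise.
\item[(A3)] For each vertex without switches whose corners $x$ and $x^*$ are both mixed: one of $Z_x$, $Z_{x^*}$, chosen so that it is not a chord.
\item[(B)] For each pure corner $x$: the segment $Z_x$, provided that it starts at a switch point or at an active corner.
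\end{enumerate}
Let $\calv$ consist of the chords and the segments of type A, and let $\calz$ consist of the segments of type B.
\end{definition}

The choice in (A3) is possible, since a segment which is a chord comes from a simple module. The chords and the listed segments are pairwise distinct. We record two consequences of the definition:
\begin{align}
&\text{a segment of type A starts at a switch of peaks or a mixed corner;}\label{eq:start}\\
&\text{no interval in $\calv$ has the same right endpoint as one in $\calz$.}\label{eq:end}
\end{align}

For $Y=[a,b)$ with $a<b\leqslant f(a)$, put $\Omega Y=[b,f(a))$. This is the familiar rule for syzygies over a Nakayama algebra \cite{G85}. We iterate it until the interval is empty. Let $\caly$ be the set of non-empty intervals $\Omega^iY$ with $Y\in\calv\cup\calz$ and $i\geqslant0$.

\begin{lemma}\label{lem:types}
Each $Y=[a,b)\in\caly$ is of one of the following types:
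\begin{enumerate}[\rm(i)]
\item a chord;
\item $\Omega X$, where $X$ is the chord of a piece ending at a deep $m$;
\item an interval between corners, such that the uniserial module with string $p(a,b-1)$ lies in $\calc$;
\item an auxiliary segment;
\item an interval $[a,f(a))$, where $a$ is a switch point.
\end{enumerate}
In particular, $a$ is a switch point or an active corner. If $b$ is a corner and $b<f(a)$, then some module in $\calc$ has a top whose half-word in the direction $\fl a$ equals $p(\fl a,b-1)$.
\end{lemma}
\begin{proof}
The last statement holds for each of the listed types. For (i) use the module of the chord, for (ii) use $K_m$, and for (iii) use the uniserial module. An auxiliary segment ending at a corner is $Z_x$ for an active $x$, so for (iv) use the definition of an active corner. For (v) there is nothing to prove.

It remains to see that the list is closed under $\Omega$. If $b<f(a)$ is a corner, then $\Omega Y$ has type (iii) by Lemma \ref{lem:syz}. If $b$ is a switch point, then $Y$ has type (i) or (iv), and $\Omega Y$ has type (ii) or (v), respectively.
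\end{proof}

The next lemma is where the vanishing of all higher extensions is used, through the closure of $\calc$ under syzygies.

\begin{lemma}\label{lem:key}
There are no $Y=[a,b)\in\caly$ and $V=[c,d)\in\calv$ with
\[a<c\leqslant b<d\leqslant f(a).\]
\end{lemma}
\begin{proof}
Suppose that there are. Note that $b$ is a corner or belongs to a switch of deeps, while $c$ is a corner or belongs to a switch of peaks.

\emph{Case I: $c=b$.} Then $b$ is a corner. By Lemma \ref{lem:types}, a string of $\calc$ has a top from which it runs along $p(\fl a,b-1)$ and then ends at an element $m$.

If $V$ is a chord, let $u$ be the first element of a piece with this chord. Then $u^{b^*}$ is empty, and $p(\fl a,\ce d-1)\neq0$ since $d\leqslant f(a)$. If $V$ has type A, then $b$ is mixed by \eqref{eq:start}. Let $u$ be the last element of a piece whose chord ends at $b^*+1$. Then $u^{b^*}$ is empty, $u^b$ does not start with an arrow, and $p(\fl a,b)\neq0$. In both cases, joining $m$ to $u$ by $\za_{b-1}$ gives a string. So $(m,u)$ is a crossing, a contradiction.

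\emph{Case II: $c<b$.} Then neither $Y$ nor $V$ is a segment. Thus $V$ is a chord and $Y$ has type (i), (ii) or (iii). Put $z=\fl c$, and let $u$ be the first element of a piece with chord $V$. We first exclude three positions.

(1) \emph{$a$ and $c$ are switch points on one side.} If $Y$ has type (ii), then a deep lies before $u$, and \eqref{eq:before} gives $z+r_z(u)<b$. If $Y$ has type (i), then a deep lies between the two switches of peaks. By \eqref{eq:before}, the piece of $Y$ is longer than that of $V$. Both cases give $d\leqslant b$, which is false.

(2) \emph{$c$ and $b$ are switch points on one side.} Then $Y$ is a chord, and \eqref{eq:before} gives $z+r_z(u)\geqslant f(a)$. So $d>f(a)$, which is false.

(3) \emph{$b$ and $d$ are switch points on one side.} Then a peak lies between these two switches of deeps, and \eqref{eq:before} gives $f(a)>f(c)$. This contradicts $a<c$.

Now let $M\in\calc$ be the module attached to $Y$ in the proof of Lemma \ref{lem:types}. From a top, it runs along $p(\fl a,\ce b-1)$. It then ends if $b$ is a corner, and continues with an inverse arrow otherwise. Let $m$ be the element of this path on the side $z$. We show that $(m,u)$ is a crossing.

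We have $u^z<m^z$. This is clear if $\ce b<\ce d$. If $\ce b=\ce d$, then $b$ is a switch point, and $d$ is a corner by (3). So $u^z$ ends where $m^z$ continues with an inverse arrow.

We also have $u^{z^*}<m^{z^*}$. If $\fl a<z$, then $m^{z^*}$ starts with an inverse arrow, while $u$ is a top. If $\fl a=z$, then $c$ is a switch point, and $a=z$ by (1). So $u^{z^*}$ starts with an arrow, while $m^{z^*}$ is empty.

Finally, $(u^z,m^{z^*})$ is a string because $p(\fl a,\ce d-1)\neq0$. The pair $(m^z,u^{z^*})$ can fail to be a string only if $m$ is a deep and $u$ is a peak, and this is excluded by (2). So $(m,u)$ is a crossing, a contradiction.
\end{proof}

\subsection{The ranks of self-orthogonal modules}

For $Y\in\calv\cup\calz$, let $x_0<x_1<\cdots$ be the left endpoints of the non-empty intervals $\Omega^iY$. Put $[Y]=\sum_i(-1)^i\delta_{x_i}$, where $\delta_x$ is the characteristic function of the point $x$. By Lemma \ref{lem:types}, this function is supported on the switch points and the active corners. For such a function $\phi$ and a bounded interval $J$, put $\langle\phi,J\rangle=\sum_{x\in J}\phi(x)$.

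\begin{lemma}\label{lem:pairing}
Let $Y=[a,b)\in\calv\cup\calz$ and $V=[c,d)\in\calv$ lie on the same line. Then $\langle[Y],V\rangle$ equals $1$ if $c\leqslant a<d\leqslant b$, and $0$ otherwise. In particular, it equals $0$ if $Y\in\calz$.
\end{lemma}
\begin{proof}
Since $x_{i+2}=f(x_i)$ and $d\leqslant f(c)$, the interval $V$ contains at most two of the $x_i$. If it contains two, then they are consecutive and cancel. Suppose that it contains only $x_i$. The right endpoint of $\Omega^iY$ is $x_{i+1}$, or $f(x_i)$ if $\Omega^{i+1}Y$ is empty. In both cases it is at least $d$. If $i\geqslant1$, then $\Omega^{i-1}Y$ and $V$ contradict Lemma \ref{lem:key}. So $i=0$, and this happens exactly when $c\leqslant a<d\leqslant b$. For $Y\in\calz$ these inequalities force $d=b$, which contradicts \eqref{eq:end}.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $e(\caln)-s(\caln)\leqslant n$. The inequality is strict in each of the following cases.
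\begin{enumerate}[\rm(a)]
\item Some vertex has no switch, and both of its corners are pure.
\item There is a chord $X=[a,b)$ between switch points such that no other chord starts at $a$ or ends at $b$, and no segment in $\calz$ starts at $b$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $s_v$ be the number of switches at a vertex $v=v(x)$, and let $t_v$ be the number of active corners among $x$ and $x^*$. Let $g_v$ be the number of auxiliary segments on the two sides of $v$. We claim that
\begin{equation}\label{eq:count}
e(\caln)+\sum_v g_v+\varepsilon\leqslant\sum_v(2s_v+t_v),
\end{equation}
where $\varepsilon=1$ in case (b) and $\varepsilon=0$ otherwise.

On each line, order $\calv$ by left endpoints and then by right endpoints. Give the function $[V]$ the \emph{test interval} $V$. By Lemma \ref{lem:pairing}, a test interval pairs to $1$ with its own function. It pairs to $0$ with all earlier functions, and with $[Z]$ for all $Z\in\calz$.

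In case (b) we add the function $\delta_a$ with the closed test interval $[a,b]$, and likewise for all translates of $X$. We place it directly after the intervals which start at $a$. Let us check that the above properties persist. The function $\delta_a$ vanishes on all later test intervals, since they start after $a$. Moreover,
\[\langle[Y],[a,b]\rangle=\langle[Y],X\rangle+[Y](b).\]
As $x_i$ is a corner for $i\geqslant2$, the last term is non-zero only if $b$ is an endpoint of $Y$. So both terms vanish for $Y\in\calz$. Let $Y\in\calv$ start at or before $a$. The chord $X$ has a corner in its interior, so both terms vanish if $Y$ is a segment. By the assumption in (b), they also vanish if $Y$ is a chord other than $X$. For $Y=X$ their sum is $1-1=0$.

Take a window of $h$ periods on each line, and consider those of the above functions, including the $[Z]$ with $Z\in\calz$, whose support starts in the window. Restrict them to the window extended by $\ell$ to the right, which contains their test intervals. The restrictions are linearly independent. Indeed, if a relation involves a function with a test interval, then the test interval of the last such function gives a contradiction. The functions $[Z]$ are independent because their supports start at distinct points. Counting dimensions, dividing by $h$ and letting $h\to\infty$, we obtain \eqref{eq:count}.

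It remains to estimate $g_v$. Suppose that $s_v\geqslant1$. Consecutive switches have different kinds, and they occur in opposite orders on the two sides. So there are $s_v-1$ segments of type (A1). Each active corner gives one more segment, of type (A2) or (B). Hence
\begin{equation}\label{eq:local}
g_v\geqslant s_v+t_v-1.
\end{equation}
If $s_v=0$, then \eqref{eq:local} is trivial unless $t_v=2$. In that case there is a segment of type (A3) if both corners are mixed, and one of type (B) for each pure corner. So \eqref{eq:local} holds, and it is strict in case (a). Now \eqref{eq:count} and \eqref{eq:local} give $e(\caln)+\varepsilon\leqslant\sum_v(s_v+1)=s(\caln)+n$, with strict inequality in case (a).
\end{proof}

\begin{theorem}\label{thm:bound}
Let $T$ be a self-orthogonal module over a string algebra with $n$ simple modules. Then $|T|\leqslant n$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:extremal}(1), we may take for $\caln$ the set of indecomposable summands of $T$. Propositions \ref{prop:lower} and \ref{prop:upper} give $|T|\leqslant e(\caln)-s(\caln)\leqslant n$.
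\end{proof}

\section{Applications to tilting theory}

\subsection{Self-orthogonal modules of full rank}

\begin{proposition}\label{prop:full}
If $|T|=n$, then every extremal module is a summand of $T$.
\end{proposition}
\begin{proof}
Let $\calt$ be the set of indecomposable summands of $T$. Suppose that $W\notin\calt$ is extremal, and put $\caln=\calt\cup\{W\}$. If $W$ is finite, then Propositions \ref{prop:lower} and \ref{prop:upper} give $n+1\leqslant n$. So $W$ is infinite, and
\[e(\caln)-s(\caln)\leqslant n\leqslant e(\calt)-s(\calt).\]
Call a chord or a switch \emph{new} if it is not used by $\calt$. By the above inequalities, there are at most as many new chords as new switches. On the other hand, a new chord is attached to each of the two points of a new switch, and a chord has only two ends. Hence both inequalities are equalities, every new chord joins two new switches, and exactly one chord is attached to each point of a new switch.

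By Proposition \ref{prop:lower} there is a new chord, and therefore a new switch of deeps. Let $v$ be its vertex and let $b,b'$ be its switch points. Since case (b) of Proposition \ref{prop:upper} does not occur, segments of type B start at both $b$ and $b'$. So this switch is the last one on both sides of $v$. Hence it is the only switch at $v$, and both corners of $v$ are pure.

Now form the train track of $\calt$ alone. It has no switch at $v$. The two corners are still pure, since activity depends only on $T$ and no chord ends have been added. Propositions \ref{prop:lower} and \ref{prop:upper}(a) give $|T|<n$, a contradiction.
\end{proof}

\subsection{A characterization of Wakamatsu tilting modules}

We grade $A$ by path length. Let $Y$ be a finite direct sum of finite string modules. Denote by $\iota_Y:Y\to T_Y$ the map whose components are all the graph maps from the summands of $Y$ to the summands of $T$. Since graph maps form a basis, $\iota_Y$ is a left $\add T$-approximation.

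\begin{lemma}\label{lem:coker}
The cokernel of $\iota_Y$ is a direct sum of finite string modules. If the summands of $Y$ are graded, then $T_Y$ can be graded so that $\iota_Y$ has degree zero, and the cokernel is a sum of graded string modules.
\end{lemma}
\begin{proof}
The algebra $A$ is graded by the free group $F$ on the arrows. A string module has an $F$-grading in which one element has any prescribed degree. So we can grade each summand of $T_Y$ in such a way that $\iota_Y$ preserves degrees. A finite-dimensional $F$-graded module is a representation of a finite part of the covering of $Q$ defined by $F$. This part is a forest, and with the lifted relations it defines a string algebra without bands. Hence the cokernel is a sum of $F$-graded string modules \cite{BR87}. The last statement follows by applying the homomorphism $F\to\mathbb Z$ which sends each arrow to $1$.
\end{proof}

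\begin{theorem}\label{thm:rank}
Let $T$ be a self-orthogonal module over a string algebra with $n$ simple modules. Then $T$ is Wakamatsu tilting if and only if $|T|=n$.
\end{theorem}
\begin{proof}
Assume that $|T|=n$, and let $Y$ be a finite sum of finite modules in $\calc$. The kernel of a graph map is spanned by elements, so the same is true of the kernel of $\iota_Y$. By Lemma \ref{lem:extremal}(2) and Proposition \ref{prop:full}, this kernel contains no element. Thus $\iota_Y$ is injective. As it is an approximation, its cokernel $Y'$ satisfies $\Ext^{>0}(Y',T)=0$. By Lemma \ref{lem:coker}, $Y'$ is again a finite sum of finite modules in $\calc$. Starting with $Y=A$ and iterating, we see that $T$ is Wakamatsu tilting.

Conversely, let $T$ be Wakamatsu tilting. By Theorem \ref{thm:bound} it suffices to show that $|T|\geqslant n$. The class of modules with an $\add T$-coresolution as in the introduction is closed under direct summands \cite[Proposition 5.1]{AR91}. So any left $\add T$-approximation of such a module is injective, with cokernel in the same class. Let $Y_0=P$ be an indecomposable projective module generated in degree zero. Lemma \ref{lem:coker} gives exact sequences of sums of graded string modules
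\[\xi_j:\quad0\to Y_j\to T^j\to Y_{j+1}\to0,\]
with $T^j\in\add T$ and $\Ext^{>0}(Y_j,T)=0$.

We claim that for $j\geqslant1$ the sequence $\xi_j$ splits after truncation to the degrees $\geqslant c$, where $c=2\ell-j$. Represent $\xi_j$ by a map $\varphi:\Omega Y_{j+1}\to Y_j$ of degree zero. By Lemma \ref{lem:syz} we can write $\Omega Y_{j+1}=K'\oplus K''$, where $K'$ is generated in degrees $\geqslant\ell-j$ and $K''$ in degrees $<\ell-j$. Write $\varphi=\varphi'+\varphi''$ accordingly. The connecting maps of $\xi_{j-1},\dots,\xi_0$ give an isomorphism
\[\Ext^1(Y_{j+1},Y_j)\cong\Ext^{j+1}(Y_{j+1},P)\cong\Ext^j(\Omega Y_{j+1},P).\]
Up to sign, it sends the class of $\varphi'$ to the pull-back along $\varphi'$ of the Yoneda product of $\xi_0,\dots,\xi_{j-1}$. This lies in the degree zero part of $\Ext^j(K',P)$. That part vanishes, because the $j$-th term of the minimal graded projective resolution of $K'$ is generated in degrees $\geqslant\ell$, where $P$ is zero. So $\xi_j$ is represented by $\varphi''$. Since $K''$ is zero in degrees $\geqslant c$ and truncation is exact, the claim follows.

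Let $N$ be a string summand of $Y_j$ with an element of degree at least $c+\dim T$. The truncation of $N$ is a sum of substrings. By the claim, the substring containing this element is isomorphic to a substring in the truncation of a summand of $T^j$. It has dimension at most $\dim T$, so it lies in degrees $>c$. Therefore nothing adjacent to it was removed by either truncation, and $N\in\add T$.

Let $\mathbf d(Y)\in\mathbb Z[q^{\pm1}]^n$ be the graded dimension vector of $Y$. Suppose that $|T|<n$. Then some non-zero linear form $\lambda$ with coefficients in $\mathbb Z[q]$ vanishes on the vectors of all summands of $T$. The sequences $\xi_j$ give $\lambda\mathbf d(P)=\pm\lambda\mathbf d(Y_j)$. By the previous paragraph, only summands of $Y_j$ lying in degrees $<2\ell-j+\dim T$ contribute to the right-hand side. Letting $j\to\infty$, we get $\lambda\mathbf d(P)=0$ for every $P$. But the vectors $\mathbf d(P)$ form a matrix which is the identity modulo $q$. This is a contradiction.
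\end{proof}

\begin{corollary}\label{cor:tilting}
Let $A$ be a string algebra with $n$ simple modules.
\begin{enumerate}[\rm(1)]
\item Every pre-tilting module of rank $n$ is tilting.
\item Every self-orthogonal module of rank $n$ is faithful.
\item If $T$ is Wakamatsu tilting and $T\oplus X$ is self-orthogonal, then $X\in\add T$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) We use the standard argument, compare \cite{MR04}. By Theorem \ref{thm:rank} there are exact sequences $0\to Y_j\to T^j\to Y_{j+1}\to0$ with $Y_0=A$ and $\Ext^{>0}(Y_j,T)=0$. Each $Y_j$ has finite projective dimension. The finitistic dimension $d$ of the monomial algebra $A$ is finite \cite{GKK91}. So $\Ext^1(Y_{d+1},Y_d)\cong\Ext^{d+1}(Y_{d+1},A)=0$, and $Y_d\in\add T$.

(2) By Theorem \ref{thm:rank}, $A$ embeds in a module in $\add T$.

(3) We have $|T|=n$ by Theorem \ref{thm:rank}, and $|T\oplus X|\leqslant n$ by Theorem \ref{thm:bound}.
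\end{proof}

\subsection{The number of complements}\label{sub:compl}

A \emph{complement} to a module $U$ of rank $n-1$ is an indecomposable module $X$ such that $U\oplus X$ is tilting. In the surface model of \cite{C25}, the degree of an extension at a marked point on the boundary is measured along a chain of quadratic relations. Over a gentle algebra, such a chain visits each vertex at most twice. We now let it visit the same vertices many times.

\begin{theorem}\label{thm:compl}
For each $n\geqslant8$ there is a quadratic monomial algebra $B$ of finite global dimension with $n$ simple modules, and a projective $B$-module $U$ of rank $n-1$ whose number of complements is finite and at least $\fl{n^2/4}+1>2n$.
\end{theorem}
\begin{proof}
Put $r=\fl{n/2}$, $h=n-r-1$ and $m=r(h+1)=\fl{n^2/4}$. Take vertices $o,v_1,\dots,v_h,w_1,\dots,w_r$ and the closed walk
\[o\to v_1\to\cdots\to v_h\to w_1\to v_1\to\cdots\to v_h\to w_2\to\cdots\to v_h\to w_r\to o,\]
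with a new arrow for each step. Denote the arrows by $\zg_0,\dots,\zg_m$, and let $B$ be the path algebra modulo the relations $\zg_t\zg_{t+1}$ for $0\leqslant t<m$. No non-zero path passes through a vertex $w_i$, and every oriented cycle meets one. So $B$ is finite-dimensional.

Let $U$ be the sum of the indecomposable projective modules at the vertices other than $o$, and put $X_t=\zg_tB$. Then $X_m$ is the projective module at $o$, and there are projective covers
\[0\to X_{t+1}\to U_t\to X_t\to0\qquad(0\leqslant t<m)\]
with $U_t\in\add U$. So $\pd X_t=m-t$, and the local modules $X_t$ are pairwise non-isomorphic. Their sum is the radical of $B$, so $B$ has finite global dimension. Over an algebra of finite finitistic dimension the number of complements is finite \cite{CHU94,H95}.

A map $X_{t+1}\to U$ sends $\zg_{t+1}$ to a combination of paths ending with $\zg_{t+1}$. For $t+1<m$ this holds because these paths are killed by $\zg_{t+2}$. For $t+1=m$ it holds because $\zg_m$ is the only arrow ending at $o$. Hence the map extends to $U_t$, and by descending induction $\Ext^{>0}(X_t,U)=0$. It follows that
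\[\Ext^i(X_t,X_t)\cong\Ext^{i+m-t}(X_t,X_m)=0\qquad(i>0).\]
The above sequences also give a finite coresolution of $X_m$ in $\add(U\oplus X_t)$. Thus $U\oplus X_t$ is tilting for all $0\leqslant t\leqslant m$.
\end{proof}

\end{document}
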